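# A short proof of the linear-programming theorem for MDPs with multiple mean-payoff objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brázdil, Brožek, Chatterjee, Forejt and Kučera characterized the achievable expected mean-payoff vectors of a finite Markov decision process by a linear system. They also showed that every solution is realized by a strategy with two memory states. We give a short proof of the full theorem that uses no result from the theory of MDPs. The strategy is verified by multiplying its first-step equation by a flow and cancelling, with no analysis of when or where it switches. The flow comes from Farkas' lemma and a maximum principle.

## 1. The theorem

An MDP has a finite state set $S$ and a finite action set $A$, partitioned into nonempty sets $\mathrm{Act}(s)$, $s\in S$. Each action $a$ has a distribution $\delta(a)$ on $S$. The *successors* of $a$ are the states in the support of $\delta(a)$. We write $\mathrm{src}(a)=s$ if $a\in\mathrm{Act}(s)$.

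A *stochastic-update strategy* $\sigma$ has a countable memory set with an initial distribution $\alpha$. In state $s$ with memory $m$, it draws $a\in \mathrm{Act}(s)$ from a distribution $\sigma_n(s,m)$. The next state $s'$ is drawn from $\delta(a)$, and the next memory from a distribution $\sigma_u(a,s',m)$. This produces a random run $S_1A_1S_2A_2\ldots$. A strategy with one memory element is *memoryless*.

Fix an initial state $s_0$ and rewards $r:A\to\mathbb Q^k$. Define, coordinatewise,
$$\mathrm{lr}=\liminf_{T\to\infty}\frac1T\sum_{t=1}^T r(A_t).$$
A vector $v\in\mathbb R^k$ is *achievable* if $\mathbb E^\sigma_{s_0}[\mathrm{lr}]\ge v$ for some strategy $\sigma$.

An *end component* is a set $U$ of states together with a nonempty set $B$ of actions, such that all sources and successors of actions in $B$ lie in $U$, and $B$ connects $U$ strongly. The union of two end components that share a state is an end component. So the maximal end components (MECs) are disjoint, and every end component lies in one of them. Let $S_{\rm MEC}$ be the set of states that lie in MECs.

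For $z\in\mathbb R^A$, define two vectors in $\mathbb R^S$:
$$\operatorname{In}z\,(s)=\sum_{a\in A}z_a\,\delta(a)(s),\qquad \operatorname{Out}z\,(s)=\sum_{a\in\mathrm{Act}(s)}z_a .$$
Both have total mass $\sum_a z_a$. A *circulation* is a vector $x\ge0$ with $\operatorname{In}x=\operatorname{Out}x$. Let $e\in\mathbb R^S$ be the indicator of $s_0$, and let $\langle\cdot,\cdot\rangle$ be the standard inner product.

The system $L$ of [1] has unknowns $x,y\in\mathbb R^A$ and $w\in\mathbb R^S$. Our $w(s)$ is called $y_s$ there.
$$
\begin{aligned}
e+\operatorname{In}y&=\operatorname{Out}y+w, &&\text{(L1)}\\
\textstyle\sum_{s\in S_{\rm MEC}}w(s)&=1, &&\text{(L2)}\\
\textstyle\sum_{s\in C}w(s)&=\textstyle\sum_{a\in C}x_a\quad\text{for every MEC }C, &&\text{(L3)}\\
\operatorname{In}x&=\operatorname{Out}x, &&\text{(L4)}\\
\textstyle\sum_a x_a\,r(a)&\ge v. &&\text{(L5)}
\end{aligned}
$$

**Theorem** ([1, Theorem 4.1]). *The system $L$ is constructible in polynomial time, and the following hold.*

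**(a)** *Every nonnegative solution $(x,y,w)$ of $L$ induces a 2-memory stochastic-update strategy $\sigma$ with*
$$\mathbb E^\sigma_{s_0}[\mathrm{lr}]=\sum_a x_a\,r(a)\ge v.$$
*The strategy is computable from the solution in polynomial time.*

**(b)** *If $v$ is achievable, then $L$ has a nonnegative solution.*

Complexity statements refer to rational data.

## 2. Previous proofs, and what is new

The proof in [1] uses the multi-objective reachability theorem of Etessami, Kwiatkowska, Vardi and Yannakakis [2] in both directions, applied to an auxiliary MDP.

- For (a), it builds a strategy that settles in the right MECs. It extends this to a finite-memory strategy that tours each MEC, compresses the result using [2], and analyses the recurrent classes.
- For (b), it also uses almost-sure absorption in MECs, a separation argument, and the existence of optimal memoryless mean-payoff strategies.

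The later extensions [3, 4] and the Farkas certificates of [5] build on this characterization.

A shorter route can be assembled from the operations research and control literature. Hordijk and Kallenberg [6] described the limit points of expected action frequencies by (L1) and (L4) with $w=\operatorname{Out}x$. Křetínský [4] remarks that $L$ can be brought to this form. Krass and Vrieze [7] realized any such frequency vector by switching once, at a random time, between two stationary policies. Borkar, Gaitsgory and Shvartsman [8] derived the necessity of the flow equation, up to a closure, by direct telescoping, and [9] treats the stochastic case.

I claim no novelty for the switching strategy, or for the proof of (b), whose main step is a finite, dual form of the argument of [8, 9]. The contribution is the proof of (a), which removes the two laborious steps that remain on this route.

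1. **The switching time is not analysed.** The usual verification of a strategy read off from a flow bounds the expected numbers of visits before the switch. It then deduces that the switch occurs almost surely, identifies the law of the switching state, and restarts the process there. Lemma 1 replaces all of this with one cancellation.

2. **No strategy is built inside a MEC.** The system $L$ makes $w$ and $\operatorname{Out}x$ agree only in their total mass on each MEC, so mass must be moved within MECs. The test functions in Farkas' lemma are constant on MECs, so they cannot distinguish these two vectors. This replaces both the tour and the memory reduction.

I have not found this argument in the literature, although I could not consult the full text of [7]. Pairing a flow with a value function is the familiar mechanism of linear-programming duality. Lemma 2 is a finite, algebraic analogue of Rost's criterion for stopping distributions [10].

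Besides Fatou's lemma, bounded convergence and polynomial-time linear programming, the proof uses two textbook facts.

- **Farkas' lemma.** A vector $b$ is a nonnegative combination of $c_1,\dots,c_n$ if and only if $\langle b,h\rangle\ge0$ for every $h$ that satisfies $\langle c_j,h\rangle\ge0$ for all $j$.
- **Ergodic theorem.** The time averages of a function along a finite Markov chain converge almost surely. We do not need the value of the limit.

## 3. The proof

For $u\in\mathbb R^A_{\ge0}$, let $\xi_u$ be the memoryless strategy that plays $a\in\mathrm{Act}(s)$ with probability $u_a/\operatorname{Out}u\,(s)$. If $\operatorname{Out}u\,(s)=0$, it plays uniformly at $s$. In both cases,
$$\operatorname{Out}u\,(s)\cdot\xi_u(s)(a)=u_a\qquad(a\in\mathrm{Act}(s)).\tag{1}$$

**Lemma 1.** *Let $x$ be a circulation and let $\pi=\operatorname{Out}x$. Suppose $z\ge0$ satisfies*
$$e+\operatorname{In}z=\operatorname{Out}z+\pi.\tag{2}$$
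*Then a 2-memory strategy $\sigma$, given explicitly by $x$ and $z$, has $\mathbb E^\sigma_{s_0}[\mathrm{lr}]=\sum_a x_a r(a)$.*

*Proof.* Put
$$\theta(s)=\frac{\pi(s)}{\operatorname{Out}z\,(s)+\pi(s)},\qquad\text{with }0/0=0.$$
The strategy begins by playing $\xi_z$. On each visit to a state $s$, including the initial visit, it switches permanently to $\xi_x$ with probability $\theta(s)$ before choosing its action. Formally, the memory set is $\{1,2\}$ and
$$\sigma_n(s,1)=\xi_z(s),\qquad \sigma_n(s,2)=\xi_x(s),$$
$$\alpha(2)=\theta(s_0),\qquad \sigma_u(a,s,1)(2)=\theta(s),\qquad \sigma_u(a,s,2)(2)=1.$$

Fix a coordinate $i$. Let $f(s)$ be the expectation of $\mathrm{lr}_i$ when this strategy is started at $s$, with $\alpha(2)=\theta(s)$. Let $g(s)$ be its expectation when $\xi_x$ is started at $s$. The variable $\mathrm{lr}_i$ is bounded and does not change when the first step of a run is deleted. Conditioning on the first step therefore gives
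$$f(s)=\theta(s)\,g(s)+(1-\theta(s))\sum_{a\in\mathrm{Act}(s)}\xi_z(s)(a)\,\langle\delta(a),f\rangle .$$
Multiply by $\operatorname{Out}z\,(s)+\pi(s)$, use (1), and sum over $s$:
$$\langle\operatorname{Out}z+\pi,f\rangle=\langle\pi,g\rangle+\langle\operatorname{In}z,f\rangle .$$
By (2), the left side equals $f(s_0)+\langle\operatorname{In}z,f\rangle$. Hence
$$f(s_0)=\langle\pi,g\rangle.$$

Summing (2) over $S$ shows that $\pi$ is a probability distribution. So $\langle\pi,g\rangle$ is the expectation of $\mathrm{lr}_i$ under $\xi_x$ when $S_1$ has law $\pi$. This process is stationary: if $S_t$ has law $\pi$, then $A_t$ has law $x$ by (1), and $S_{t+1}$ has law $\operatorname{In}x=\pi$.

Every average $\frac1T\sum_{t\le T}r_i(A_t)$ thus has expectation $\sum_a x_a r_i(a)$. These averages converge almost surely, because $(A_t)$ is a finite Markov chain. Bounded convergence gives $\langle\pi,g\rangle=\sum_a x_a r_i(a)$. ∎

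Call $h\in\mathbb R^S$ *subharmonic* if $\langle\delta(a),h\rangle\ge h(\mathrm{src}(a))$ for every action $a$.

**Lemma 2.** *Let $p\in\mathbb R^S$. The equation $e+\operatorname{In}z=\operatorname{Out}z+p$ has a solution $z\ge0$ if and only if $\langle p,h\rangle\ge h(s_0)$ for every subharmonic $h$.*

*Proof.* This is Farkas' lemma for $b=p-e$ and $c_a=\delta(a)-\mathbf 1_{\mathrm{src}(a)}$, $a\in A$. ∎

**Lemma 3.**

(i) *A subharmonic function is constant on each MEC.*

(ii) *If $x$ is a circulation, then $\operatorname{Out}x$ vanishes outside $S_{\rm MEC}$ and has mass $\sum_{a\in C}x_a$ on each MEC $C$.*

*Proof.* (i) Let $s$ maximize $h$ over the states of a MEC $C$, and let $a\in C$ be an action at $s$. All successors of $a$ lie in $C$, and their average value is at least $h(s)$. So they are maximizers too. By strong connectivity, every state of $C$ is a maximizer.

(ii) Draw an edge $s\to t$ whenever the flow $\sum_{a\in\mathrm{Act}(s)}x_a\delta(a)(t)$ is positive. Given such an edge, let $R$ be the set of states reachable from $t$, including $t$. No flow leaves $R$. Since $\operatorname{In}x=\operatorname{Out}x$, no flow enters $R$, and so $s\in R$.

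Thus no edge leaves a strongly connected component. If $x_a>0$, the component of $\mathrm{src}(a)$, with its actions of positive weight, is therefore an end component containing $a$. So every action of positive weight belongs to a MEC, namely the one containing its source. Both claims follow. ∎

**Proof of (a).** Let $(x,y,w)\ge0$ solve $L$, and put $\pi=\operatorname{Out}x$. Summing (L1) shows that $w$ has total mass 1, so by (L2) it vanishes outside $S_{\rm MEC}$. By Lemma 3(ii) and (L3), $\pi$ also vanishes there and has the same mass as $w$ on each MEC. Hence, for every subharmonic $h$,
$$\langle\pi,h\rangle=\langle w,h\rangle\ge h(s_0).$$
The equality follows from Lemma 3(i), and the inequality from Lemma 2 applied to (L1).

The other direction of Lemma 2 now gives $z\ge0$ satisfying (2). Lemma 1 gives the strategy, and (L5) gives the bound $v$. Such a $z$ can be found by linear programming, so the construction takes polynomial time. ∎

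**Proof of (b).** Fix any strategy achieving $v$. Let $\mu_t$ be the law of $S_t$, and put $x^T_a=\frac1T\sum_{t=1}^T\mathbb P[A_t=a]$. Then
$$\operatorname{Out}x^T=\frac1T\sum_{t=1}^T\mu_t,\qquad \operatorname{In}x^T=\frac1T\sum_{t=1}^T\mu_{t+1}.$$
Let $x$ be a limit point of the probability vectors $x^T$. The two displayed vectors differ by $(\mu_{T+1}-\mu_1)/T$, which tends to 0. This gives (L4). Fatou's lemma, applied to the bounded averages in each coordinate, gives (L5):
$$\sum_a x_a r(a)\ \ge\ \liminf_{T\to\infty}\sum_a x^T_a r(a)\ \ge\ \mathbb E[\mathrm{lr}]\ \ge\ v.$$

If $h$ is subharmonic, then
$$\langle\mu_{t+1},h\rangle=\mathbb E\,\langle\delta(A_t),h\rangle\ge\mathbb E\,h(S_t)=\langle\mu_t,h\rangle .$$
So $\langle\mu_t,h\rangle\ge h(s_0)$ for all $t$. Averaging and passing to the limit gives $\langle\operatorname{Out}x,h\rangle\ge h(s_0)$. By Lemma 2, some $y\ge0$ satisfies (L1) with $w=\operatorname{Out}x$. This $w$ has mass 1, so Lemma 3(ii) gives (L2) and (L3). ∎

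**Constructing $L$.** Only the MECs need to be computed, and the standard polynomial-time procedure (cf. [11]) is as follows. In the graph of the remaining actions, repeatedly delete an action that has a successor outside the strongly connected component of its source. No action of an end component is ever deleted. After at most $|A|$ deletions, every component that retains an action is an end component. These components are therefore exactly the MECs. This completes the proof of the theorem. ∎

## 4. Supplement: the satisfaction objective

The results of [1] on expectations follow from the theorem. Its results on maximizing $\mathbb P[\mathrm{lr}\ge v]$ are reduced to reachability of MECs by one further statement, [1, Proposition 5.1]. For completeness we prove that statement too. This section is not needed for the theorem, and I claim no novelty for it. The pathwise approach goes back to Ross and Varadarajan [12], and almost-sure attainment of a prescribed frequency vector appears in Mannor and Tsitsiklis [13].

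**Proposition.** *Suppose $(S,A)$ is an end component. The following conditions are equivalent, and hence decidable in polynomial time.*

1. *Some strategy has $\mathbb P_{s_0}[\mathrm{lr}\ge v]>0$.*
2. *Some circulation $x$ of mass 1 has $\sum_a x_a r(a)\ge v$.*
3. *Some strategy has $\mathbb P_s[\mathrm{lr}\ge v]=1$ for every state $s$.*

*If they hold, then for every rational $\varepsilon>0$ one can compute in polynomial time a memoryless strategy with $\mathbb P_s[\mathrm{lr}\ge v-(\varepsilon,\dots,\varepsilon)]=1$ for every $s$.*

*Proof.* Clearly 3 implies 1. Let $X^T$ be the vector of empirical action frequencies over the first $T$ steps.

*1 ⇒ 2.* For each state $s$,
$$(\operatorname{In}X^T-\operatorname{Out}X^T)(s)=\frac1T\sum_{t=1}^T\bigl(\delta(A_t)(s)-\mathbf 1[S_{t+1}=s]\bigr)+O(1/T).$$
This tends to 0 almost surely, by the strong law for bounded martingale differences. Choose one run on which this holds for all $s$ and $\mathrm{lr}\ge v$. Any limit point $x$ of $X^T$ on that run satisfies 2.

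*2 ⇒ 3.* Play in rounds. In round $n$, draw a fresh target state from $\operatorname{Out}x$ and play uniformly random actions until it is reached. Then play $\xi_x$ for $n$ steps.

Let $\tau_n$ be the time spent reaching the target. Uniform play is an irreducible finite chain, so $\mathbb E\tau_n$ is bounded. Thus $\sum_n\tau_n/n^2<\infty$ almost surely, and Kronecker's lemma gives $\sum_{n\le N}\tau_n=o(N^2)$.

Let $Z_n$ be the vector of action counts in the last $n$ steps of round $n$. These vectors are independent and have entries in $[0,n]$. By the stationarity shown in Lemma 1, $\mathbb EZ_n=nx$. Since $\sum_n\operatorname{Var}(Z_n(a))/n^4<\infty$ for each $a$, Kolmogorov's strong law gives, almost surely,
$$\sum_{n\le N}Z_n=\tfrac12N^2x+o(N^2).$$
So throughout round $N+1$, the total action counts are $\frac12N^2x+o(N^2)$. Hence $X^T\to x$ almost surely, which gives 3.

*Memoryless approximation.* The stationary action distribution $u$ of uniform play is a strictly positive circulation of mass 1, and it is found by solving linear equations. Put
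$$M=1+\max_{a,i}|r_i(a)|,\qquad \lambda=\min\{1,\varepsilon/(2M)\},\qquad x'=(1-\lambda)x+\lambda u.$$
Under $\xi_{x'}$ the chain of actions is irreducible, with stationary distribution $x'$. So from every state, almost surely, $\mathrm{lr}_i=\sum_a x'_a r_i(a)\ge v_i-2\lambda M\ge v_i-\varepsilon$ for every $i$. ∎
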